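\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\M}{\mathrm M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Split reductions of abelian varieties via $p$-adic matrix units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Florit's theorem that a simple abelian variety over a number field with noncommutative endomorphism algebra splits modulo almost every prime. After tensoring with $\QQ_p$, where $p$ is the residue characteristic, the result follows from Tate's description of endomorphism algebras over finite fields by one dimension count. The proof also brings out an exception that the original statement omits. It concerns only certain surfaces that are not geometrically simple, and we show that it occurs.
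\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is an abelian variety over a number field $k$, simple over $k$, and $\End^0(A)=\End(A)\otimes\QQ$ is the division algebra of its $k$-endomorphisms. Given a prime $\fp$ of good reduction, we write $\FF_q$ for the residue field, $p$ for its characteristic, $A_\fp$ for the reduction and $\pi$ for the Frobenius endomorphism of $A_\fp$. The reduction \emph{splits} if it is not simple over $\FF_q$. Our purpose is to give a short proof of the following theorem of Florit \cite[Theorem~1.1]{florit24}.

\begin{theorem}\label{theorem:main}
Assume that $\End^0(A)$ is noncommutative. Let $\fp$ be a prime of good reduction such that $\End^0(A)$ is unramified at all primes of its center above $p$. Then $A_\fp$ splits, unless
\begin{equation}\label{eq:exception}
\dim A=2,\qquad q\text{ is not a square},\qquad\text{and}\qquad \pi^2=q. \tag{$*$}
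\end{equation}
Case \eqref{eq:exception} requires $A$ to be a surface that is not geometrically simple, with $\End^0(A)$ a definite quaternion algebra over $\QQ$. Every other $A$ with noncommutative $\End^0(A)$ splits modulo all but finitely many primes.
\end{theorem}

The statement in \cite{florit24} does not exclude \eqref{eq:exception}, but the exclusion is forced. In that case $A_\fp$ is simple (Proposition~\ref{proposition:surfaces}), and this happens at infinitely many primes for the Jacobian of $y^2=x^5-x$ over $\QQ(i)$ (Proposition~\ref{proposition:example}). The discrepancy comes from the treatment of surfaces in \cite[Proposition~3.1]{florit24}, where $\End^0(A)$ is taken to be indefinite by a result of Shimura that needs geometric simplicity. Thus we prove the original assertion for every pair $(A,\fp)$ for which it is true. In particular, it holds exactly as stated whenever $A$ is geometrically simple or $\dim A\neq2$.

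Florit's proof, the only earlier one we know in this generality, compares the Brauer classes of $\End^0(A)$ and $\End^0(A_\fp)$. These algebras have different centers, and the comparison takes several steps. A cyclic maximal subfield is used to find a subalgebra of prime Schur index. Scalars are then extended to a compositum of centers, and Yu's embedding criterion \cite{yu12} is applied by means of a case-by-case computation of capacities.

We need none of these steps, because we do not compare the two classes. If $m$ is the Schur index of $\End^0(A)$, the hypothesis at $p$ places a copy of $\M_m(\QQ_p)$ inside $\End^0(A_\fp)\otimes\QQ_p$. Suppose that $\End^0(A_\fp)$ is a division algebra of Schur index $e$. The matrix units force all its local indices above $p$ to divide $e/m$. Outside case \eqref{eq:exception}, these local indices have least common multiple $e$, so $m=1$. This argument relies only on Tate's theorem and on the local-global principle for the Schur index, both of which are used in \cite{florit24} as well.

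For surfaces with indefinite quaternionic multiplication the theorem goes back to Morita and Yoshida; see the introduction of \cite{florit24}. In higher dimension, Achter \cite{achter09} and Zywina \cite{zywina14} obtained splitting at a set of primes of density one for geometrically simple $A$, working with prime residue fields. The polynomial $T^2-p$, which is responsible for \eqref{eq:exception}, is already set aside in \cite[Lemma~2.1]{zywina14}. Decomposing a module by matrix units is the elementary form of Morita equivalence. It is routinely applied to the $p$-divisible groups of abelian surfaces with quaternionic multiplication, as in \cite{buzzard97}. Our contribution is to observe that this device, applied to $\End^0(A_\fp)$, suffices for the whole theorem.

The dimension count is carried out in Section~\ref{section:embeddings}, and Theorem~\ref{theorem:main} is deduced from it in Section~\ref{section:proof}. Section~\ref{section:complements} is not needed for the proof. There we verify the example, and note that the same count shows $A_\fp$ to be isogenous to a power. Background on central simple algebras can be found in \cite{pierce82} and \cite{reiner75}.

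\subsection*{Notation}

Homomorphisms of algebras preserve $1$, and unadorned tensor products are over $\QQ$. A central simple algebra over a field $K$ has the form $\M_c(\Delta)$ with $\Delta$ a division algebra, and its \emph{Schur index} is $(\dim_K\Delta)^{1/2}$. If $B$ is central simple over a number field $K$ and $v$ is a place of $K$, the \emph{local index} of $B$ at $v$ is the Schur index of $B\otimes_KK_v$. We call $B$ \emph{unramified} at $v$ when this index is $1$, as it is for all but finitely many $v$.

\section{Embeddings of matrix algebras}\label{section:embeddings}

In this section $B$ is a central division algebra over a number field $K$, with Schur index $e$ and local indices $e_v$. We recall the classical local-global principle; see \cite[Chapter~18]{pierce82} or \cite[\S32]{reiner75}.

\begin{theorem}[Albert--Brauer--Hasse--Noether]\label{theorem:abhn}
The index $e$ is the least common multiple of the $e_v$, as $v$ runs over all places of $K$.
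\end{theorem}

We are interested in algebras for which the places above a single rational prime $p$ suffice, that is,
\begin{equation}\label{eq:lcm}
e=\lcm\{e_v : v\mid p\}.
\end{equation}
Only the case $n=1$ of the next lemma is used for Theorem~\ref{theorem:main}.

\begin{lemma}\label{lemma:count}
Assume \eqref{eq:lcm}. If there is a homomorphism $\M_m(\QQ_p)\to\M_n(B)\otimes\QQ_p$, then $m$ divides $n$.
\end{lemma}

\begin{proof}
By the definition of $e_v$, there are division algebras $\Delta_v$ with
\[
\M_n(B)\otimes\QQ_p\simeq\prod_{v\mid p}\M_n(B\otimes_KK_v)\simeq\prod_{v\mid p}\M_{ne/e_v}(\Delta_v).
\]
So for each $v\mid p$, the ring $\M_m(\QQ_p)$ acts linearly on a right $\Delta_v$-vector space $W$ of dimension $ne/e_v$. Let $E_{ij}\in\M_m(\QQ_p)$ be the matrix units. Then $W=E_{11}W\oplus\dots\oplus E_{mm}W$, and $E_{ij}$ maps $E_{jj}W$ isomorphically onto $E_{ii}W$. Hence $m$ divides $\dim W$, which means that $me_v\mid ne$. Taking the least common multiple over $v\mid p$ gives $me\mid ne$.
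\end{proof}

\section{Proof of the main theorem}\label{section:proof}

We use the following part of Tate's description of endomorphism algebras over finite fields \cite{tate66}, \cite[Th\'eor\`eme~1 and p.~97]{tate71}. It is also recalled in \cite[\S2.1]{arai-takai23}.

\begin{theorem}[Tate]\label{theorem:tate}
Let $X$ be a simple abelian variety over $\FF_q$, with Frobenius endomorphism $\pi_X$. The division algebra $B=\End^0(X)$ has center $K=\QQ(\pi_X)$, and it is unramified at all finite places not above $p$. If $K$ has a real place, then $\pi_X^2=q$ and one of the following holds:
\begin{enumerate}
\item[(a)] $q$ is a square, $X$ is an elliptic curve, and $B$ is the quaternion algebra over $\QQ$ ramified at $p$ and $\infty$;
\item[(b)] $q$ is not a square, $X$ is a surface, and $B$ is a totally definite quaternion algebra over $\QQ(\sqrt p)$.
\end{enumerate}
\end{theorem}

We first describe the exceptional surfaces. This description plays no role in showing that $A_\fp$ splits outside case \eqref{eq:exception}.

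\begin{proposition}\label{proposition:surfaces}
Assume that $\End^0(A)$ is noncommutative and that \eqref{eq:exception} holds. Then $A_\fp$ is simple, $\End^0(A)$ is a definite quaternion algebra over $\QQ$, and $A$ is not geometrically simple.
\end{proposition}

\begin{proof}
Any simple factor of $A_\fp$ falls under Theorem~\ref{theorem:tate}(b), so it is a surface, and $A_\fp$ is simple. Fix an embedding $k\subset\CC$. As $H_1(A(\CC),\QQ)\simeq\QQ^4$ is a vector space over $D=\End^0(A)$, the dimension of $D$ divides $4$. Being noncommutative, $D$ is a quaternion algebra over $\QQ$. It is definite because it embeds in the totally definite algebra $\End^0(A_\fp)$. If $A$ were geometrically simple, the same bound on the dimension would give $\End^0(A_\CC)=D$. But a definite quaternion algebra is never the full endomorphism algebra of a complex abelian surface \cite[Proposition~15]{shimura63}.
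\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $Z$ be the center of $\End^0(A)$ and $m>1$ its Schur index, and put $B=\End^0(A_\fp)$. The hypothesis at $p$ and reduction of endomorphisms give
\[
\M_m(\QQ_p)\hookrightarrow\prod_{w\mid p}\M_m(Z_w)\simeq\End^0(A)\otimes\QQ_p\hookrightarrow B\otimes\QQ_p,
\]
where the first map is diagonal. Suppose that $A_\fp$ is simple, so that $B$ is a division algebra. Since $m>1$, Lemma~\ref{lemma:count} with $n=1$ shows that $B$ does not satisfy \eqref{eq:lcm}. By Theorem~\ref{theorem:abhn}, $B$ is then ramified at some place not above $p$, and by Theorem~\ref{theorem:tate} this place is real. The algebra in case (a) of that theorem does satisfy \eqref{eq:lcm}, since there $e=e_p=2$. We are therefore in case (b), and \eqref{eq:exception} holds.

The remaining assertions follow from Proposition~\ref{proposition:surfaces}, because the hypotheses on $\fp$ exclude only finitely many primes.
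\end{proof}

\section{Complements}\label{section:complements}

\subsection{The exception occurs}

The curve below is well known. Over $\QQ(i)$ it appears in the classification of Fit\'e, Kedlaya, Rotger and Sutherland \cite{fkrs12}, with Sato--Tate group $J(C_1)$. We check directly the properties that we need. Let $H=(-1,-1)_\QQ$ be the quaternion algebra ramified exactly at $2$ and $\infty$.

\begin{proposition}\label{proposition:example}
Let $J$ be the Jacobian of $C\colon y^2=x^5-x$ over $\QQ(i)$. Then $J$ is simple over $\QQ(i)$ and $\End^0(J)\simeq H$. At every prime $\fp$ above a rational prime $p\equiv5\pmod 8$, the reduction $J_\fp$ is good and simple, and \eqref{eq:exception} holds.
\end{proposition}

\begin{proof}
The curve has genus $2$ and good reduction away from $2$. Its hyperelliptic involution acts on $J$ as $-1$. Hence the automorphisms
\[
\alpha(x,y)=(-x,iy),\qquad \beta(x,y)=(-1/x,\,y/x^3)
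\]
satisfy $\alpha^2=\beta^2=-1$ and $\alpha\beta=-\beta\alpha$ on $J$, and give an embedding $H\subseteq\End^0(J)$.

Let $\fp$ lie above $p\equiv5\pmod8$, so that $q=p$. Choose $\zeta\in\overline{\FF}_p$ with $\zeta^2=i$. Then $\zeta^p=-\zeta$, so the geometric automorphism $\gamma(x,y)=(ix,\zeta y)$ of the reduced curve satisfies $\pi\gamma=-\gamma\pi$ on its Jacobian. Thus $\pi$ has trace $0$ on the rational $2$-adic Tate module $V$ of $J_\fp$. Its determinant is $p^2$.

The space $V$ has dimension one over the division algebra $H\otimes\QQ_2$, and $\pi$ commutes with $H$. So we may identify $V$ with $H\otimes\QQ_2$ and $\pi$ with right multiplication by an element $u$. In terms of the reduced trace and norm, we have found that $2\trd(u)=0$ and $\nrd(u)^2=p^2$. It follows that $\pi^2=-\nrd(u)=\pm p$. All six Weierstrass points are defined over $\FF_p$, so $\pi$ is the identity on $J_\fp[2]$, and therefore $\pi^2$ is the identity on $J_\fp[4]$. Since $p\equiv1\pmod4$, we conclude that $\pi^2=p$.

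By Theorem~\ref{theorem:tate}(b), every simple factor of $J_\fp$ is a surface. So $J_\fp$ is simple, and hence so is $J$. Proposition~\ref{proposition:surfaces} now shows that $\End^0(J)$ has dimension $4$, so it equals $H$.
\end{proof}

\subsection{Reductions are powers}

Let $m$ be the Schur index of $\End^0(A)$. When $A$ is geometrically simple with connected $\ell$-adic monodromy groups, Zywina showed that $A_\fp$ is isogenous to an $m$-th power for $\fp$ in a set of density one \cite[Theorem~1.2(i)]{zywina14}. Lemma~\ref{lemma:count} for general $n$ gives a statement of this kind at each prime. The integer $r$ below equals $1$ for all but finitely many $\fp$.

\begin{proposition}\label{proposition:powers}
Let $\fp$ be any prime of good reduction for $A$, and let $r$ be the least common multiple of the local indices of $\End^0(A)$ above $p$. Then $A_\fp$ is isogenous over $\FF_{q^2}$ to the $(m/r)$-th power of an abelian variety. This already holds over $\FF_q$ if $q$ is a square, or if $T^2-q$ does not divide the characteristic polynomial of $\pi$.
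\end{proposition}

\begin{proof}
Each simple factor of $\End^0(A)\otimes\QQ_p$ is a matrix algebra, of size divisible by $m/r$, over a division algebra. Hence $\M_{m/r}(\QQ_p)$ embeds in $\End^0(A)\otimes\QQ_p$. Write $A_\fp\sim\prod_jX_j^{n_j}$ with the $X_j$ simple and pairwise non-isogenous, and put $B_j=\End^0(X_j)$. Reduction and projection give homomorphisms $\M_{m/r}(\QQ_p)\to\M_{n_j}(B_j)\otimes\QQ_p$.

Under either hypothesis in the last sentence of the statement, no $X_j$ falls under Theorem~\ref{theorem:tate}(b). So every $B_j$ satisfies \eqref{eq:lcm}, by Theorems~\ref{theorem:abhn} and~\ref{theorem:tate}, and Lemma~\ref{lemma:count} shows that $m/r$ divides every $n_j$. As $q^2$ is a square, the same argument always applies to the base change of $A_\fp$ to $\FF_{q^2}$.
\end{proof}

\begin{thebibliography}{FKRS12}

\bibitem[Ach09]{achter09}
J.~D. Achter, \emph{Split reductions of simple abelian varieties}, Math. Res. Lett. \textbf{16} (2009), 199--213.

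\bibitem[AT23]{arai-takai23}
K.~Arai and Y.~Takai, \emph{An equivalent condition for abelian varieties over finite fields to have QM}, arXiv:2311.11051 (2023).

\bibitem[Buz97]{buzzard97}
K.~Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. \textbf{87} (1997), 591--612.

\bibitem[FKRS12]{fkrs12}
F.~Fit\'e, K.~S. Kedlaya, V.~Rotger and A.~V. Sutherland, \emph{Sato--Tate distributions and Galois endomorphism modules in genus $2$}, Compos. Math. \textbf{148} (2012), 1390--1442.

\bibitem[Flo24]{florit24}
E.~Florit, \emph{Abelian varieties that split modulo all but finitely many primes}, arXiv:2404.08496, version dated April 11, 2024.

\bibitem[Pie82]{pierce82}
R.~S. Pierce, \emph{Associative algebras}, Graduate Texts in Mathematics \textbf{88}, Springer, 1982.

\bibitem[Rei75]{reiner75}
I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Shi63]{shimura63}
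G.~Shimura, \emph{On analytic families of polarized abelian varieties and automorphic functions}, Ann. of Math. (2) \textbf{78} (1963), 149--192.

\bibitem[Tat66]{tate66}
J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem[Tat71]{tate71}
J.~Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda)}, S\'eminaire Bourbaki 1968/69, Exp.~352, Lecture Notes in Math. \textbf{179}, Springer, 1971, 95--110.

\bibitem[Yu12]{yu12}
C.-F. Yu, \emph{Embeddings of fields into simple algebras: generalizations and applications}, J. Algebra \textbf{368} (2012), 1--20.

\bibitem[Zyw14]{zywina14}
D.~Zywina, \emph{The splitting of reductions of an abelian variety}, Int. Math. Res. Not. IMRN (2014), no.~18, 5042--5083.

\end{thebibliography}

\end{document}
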